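\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Rea}{\operatorname{Re}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\Gm}{\mathbb G_{\mathrm m}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cI}{\mathcal I}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\hU}{\widehat U}
\newcommand{\va}{\mathbf a}
\newcommand{\vb}{\mathbf b}

\begin{document}

\title[Isolating solutions by congruences]
{Isolating the solutions of $\cS$-unit equations by congruences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
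We prove that a non-degenerate solution of an $\cS$-unit equation over $\Q$, with any number of terms, is isolated among the profinite solutions. Thus the adelic form of Skolem's local--global conjecture holds near every such solution. We also show that it holds in full for almost all solvable linear equations. The proofs use primes $q$ with smooth $q-1$ and rely on two recent preprints of OpenAI.
\end{abstract}

\maketitle

\section{Motivation and set-up}

In 1937 Skolem~\cite{Sko} conjectured that a purely exponential Diophantine equation without solutions is already unsolvable modulo some integer. This is known for binomial equations~\cite{Sch}, for power sums whose roots generate a group of rank one~\cite{BBL}, and for some special families~\cite{HaTi}. Geometric versions are studied in~\cite{HaVo,PoVo,Sto}.

Our concern is with equations that do have a solution. We ask whether congruences can separate this solution from all the exponent vectors close to it.

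Let $\cS$ be a finite nonempty set of primes and let $U_\cS\subseteq\Q^*$ be the group generated by $-1$ and $\cS$. Its profinite completion is
\[
\hU_\cS=\Bigl\{\pm\prod_{p\in\cS}p^{e_p}:~e_p\in\widehat\Z\Bigr\}
\cong\{\pm1\}\times\widehat\Z^{\cS}.
\]
For a prime $q\notin\cS$, reading the exponents modulo $q-1$ gives a continuous homomorphism $\hU_\cS\to\F_q^*$. We write it as $u\mapsto u_q$ and apply it to vectors coordinatewise.

Let $V\subseteq\Gm^n$ be the zero set of finitely many polynomials $f_i\in\Z[X_1,\ldots,X_n]$. We fix a set $\cP$ of primes of natural density one, for example the set of all primes. A point of $V\cap U_\cS^n$ is a \emph{global solution}. A point $P\in\hU_\cS^n$ is a \emph{profinite solution} if
\begin{equation}\label{eq:prof}
f_i(P_q)=0\qquad\text{for all $i$ and all $q\in\cP\setminus\cS$}.
\end{equation}
The basic example is the $\cS$-unit equation
\begin{equation}\label{eq:lin}
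a_1X_1+\ldots+a_{k-1}X_{k-1}+a_k=0,\qquad a_1,\ldots,a_k\in\Z\setminus\{0\}.
\end{equation}

The adelic form of Skolem's conjecture predicts that every profinite solution is a limit of global ones. We refer to Harari and Voloch~\cite{HaVo} for the case of rational curves, and to Stoll~\cite{Sto} for the analogue on abelian varieties. The conjecture is often stated with congruences modulo prime powers as well. Since~\eqref{eq:prof} asks for less, our results cover that version too.

The arguments of Bert\'ok and Hajdu~\cite{BeHa} and of Ostafe, Pomerance and Shparlinski~\cite{OPS} show that most equations~\eqref{eq:lin} are unsolvable modulo a suitable integer. For those equations the conjecture is vacuously true. A global solution $R$ changes the problem, because any finite set of the congruences~\eqref{eq:prof} holds on a whole neighbourhood of $R$.

The $p$-adic method does not remove this difficulty. It needs the number of unknown exponents to be at most the codimension of $V$, and it controls only their $p$-adic components. In~\cite{BLNOPW} it is used, under the $p$-adic Schanuel conjecture, to separate effectively a zero of a linear recurrence from the other \emph{integer} zeros. Height inequalities, including those behind the recently announced decidability of the Skolem Problem (see~\cite{Voj}), also apply only to integer exponents.

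We argue as follows. If a profinite solution $P\ne R$ is close to $R$, we find a scale, depending on $P$, at which $P/R$ has small but not bounded order modulo many primes. Such a reduction lifts to a torsion point of $R^{-1}V$, which we rule out. Choosing the modulus according to the divisibility of the unknown exponent goes back at least to Cohn~\cite{Cohn}. The use of primes $q$ with smooth $q-1$ is due to Erd\H os~\cite{Erd}, and smooth group orders also underlie Poonen's heuristic~\cite{Poo} for the Mordell--Weil sieve.

\section{Main results}

Throughout, $\cS$, $\cP$ and $k$ are fixed, and $p$, $q$, $\ell$ denote primes. By a \emph{coset} we mean a translate of a subtorus of $\Gm^n$.

Both theorems below use the Poisson--Dirichlet law for shifted primes~\cite{OAI-PD} and a zero-free half-plane for Hecke $L$-functions of cyclotomic fields~\cite{OAI-Artin}. These two results are from 2026 preprints. We state them as Lemmas~\ref{lem:PD} and~\ref{lem:zero-free} and do not reprove them. All other inputs are classical.

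Our first result determines which global solutions are isolated. There is no restriction on $\dim V$ or on $\#\cS$.

\begin{thm}\label{thm:isol}
Let $R$ be a global solution. The following are equivalent.
\begin{itemize}
\item[(i)] No coset of positive dimension contained in $V$ passes through $R$.
\item[(ii)] There is an integer $N\ge1$ such that $R$ is the only profinite solution of the form $RQ^N$ with $Q\in\hU_\cS^n$.
\end{itemize}
\end{thm}

For the equation~\eqref{eq:lin}, condition~(i) says that the solution is non-degenerate, that is, no proper nonempty subsum vanishes.

\begin{rem}
Suppose that $V$ contains no coset of positive dimension. Then it has finitely many global solutions~\cite{Lau}, so one $N$ serves for all of them. By compactness, the adelic conjecture for $V$ becomes equivalent to a statement about a single modulus: for some product $M$ of distinct primes from $\cP\setminus\cS$, every solution modulo $M$ in $U_\cS^n$ is a global solution times an $N$th power.
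\end{rem}

The main lemma behind Theorem~\ref{thm:isol} is uniform enough to let the coefficients vary. This gives the whole conjecture for most equations, including most of the solvable ones.

\begin{thm}\label{thm:most}
Let $k\ge3$ and $\varepsilon>0$. For all sufficiently large $H$ there is a collection of at most $\exp\left((\log H)^\varepsilon\right)$ linear subspaces of $\Q^k$, each of dimension at most $k-2$, with the following property. If $(a_1,\ldots,a_k)\in[-H,H]^k$ lies in none of them, then~\eqref{eq:lin} has at most one profinite solution, and any such solution is global.
\end{thm}

\begin{rem}
There are thus at most $H^{k-2+o(1)}$ exceptional vectors, whereas $\gg H^{k-1}$ vectors give a solvable equation, for instance those with $a_1+\ldots+a_k=0$. For $k=3$ at most $\exp\left((\log H)^\varepsilon\right)$ equations are exceptional, up to scaling. For $k\ge4$ the dimension $k-2$ is best possible. Indeed, if $a_1+a_2=a_3+\ldots+a_k=0$, then $(u,u,1,\ldots,1)$ is a profinite solution for every $u\in\hU_\cS$.
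\end{rem}

\begin{rem}
We do not prove Skolem's conjecture itself. For a prescribed equation, profinite solutions far from all global ones are not excluded. The integer $N$ is not effective, since Lemma~\ref{lem:PD} comes without a rate. We work over $\Q$ because we lack that lemma for the primes splitting in a general number field.
\end{rem}

\section{Shifted primes and Kummer extensions}

For an odd prime $q$, let $p_1\ge p_2\ge\ldots$ be the prime factors of $q-1$ with multiplicity, followed by ones. Put $v_j(q)=\log p_j/\log(q-1)$. The following is~\cite[Theorem~1.1]{OAI-PD}.

\begin{lem}\label{lem:PD}
Fix $j\ge1$ and choose $q$ uniformly among the odd primes up to $x$. As $x\to\infty$, the vector $(v_1(q),\ldots,v_j(q))$ converges in distribution to the first $j$ coordinates of the Poisson--Dirichlet distribution with parameter one.
\end{lem}

For a fixed integer $r\ge1$ we set
\[
\cI(x)=\{\ell:~x^{1/(r+2)}<\ell\le x^{1/(r+1)}\},\qquad
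\kappa(x)=\sum_{\ell\in\cI(x)}\frac1\ell .
\]
By Mertens' theorem, $\kappa(x)$ tends to $\kappa=\log\frac{r+2}{r+1}$. A \emph{marked prime} at scale $x$ is a tuple $(q;\ell_1,\ldots,\ell_r)$, where $q\le x$ and the \emph{marks} $\ell_1,\ldots,\ell_r$ are distinct elements of $\cI(x)$ dividing $q-1$.

We write $\pi(x;d)$ for the number of primes $q\le x$ with $q\equiv1\pmod d$, and we recall the Brun--Titchmarsh inequality~\cite{MoVa}:
\begin{equation}\label{eq:BT}
\pi(x;d)\le\frac{2x}{\varphi(d)\log(x/d)},\qquad d<x.
\end{equation}

\begin{lem}\label{lem:marked}
Fix $0<\eta<1$ and $r\ge4/\eta$. For large $x$ the following hold.
\begin{itemize}
\item[(a)] There are $(\kappa^r+o(1))\pi(x)$ marked primes, and each $q$ occurs in at most $(r+1)!$ of them.
\item[(b)] At most $3(r+1)\pi(x)/(\ell_1\cdots\ell_r)$ marked primes have a given tuple of marks $(\ell_1,\ldots,\ell_r)$.
\item[(c)] Every marked prime satisfies $q-1\mid\lfloor x^\eta\rfloor!$.
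\end{itemize}
\end{lem}

\begin{proof}
Let $w(q)$ be the number of primes in $\cI(x)$ dividing $q-1$. Let $w^*(q)$ be the number of $j$ with $v_j(q)$ in $J=(1/(r+2),1/(r+1)]$. Both are at most $r+1$, which gives the second claim in~(a).

The Poisson--Dirichlet process has $j$-point correlation function equal to $(t_1\cdots t_j)^{-1}$ on the region $t_1+\ldots+t_j<1$, see~\cite{AKM}. In particular, almost surely it has no point at an end of $J$. By Lemma~\ref{lem:PD}, the mean of $w^*(w^*-1)\cdots(w^*-r+1)$ over $q\le x$ tends to
\[
\int_{J^r}\frac{dt_1\cdots dt_r}{t_1\cdots t_r}=\kappa^r.
\]
We have $w(q)=w^*(q)$ unless $q\le x/\log x$, or $\ell^2\mid q-1$ for some $\ell>x^{1/(r+2)}$, or one of $v_1(q),\ldots,v_{r+2}(q)$ is within $O(\log\log x/\log x)$ of an end of $J$. Each of these happens for $o(\pi(x))$ primes, the last by Lemma~\ref{lem:PD}. This proves~(a).

Part~(b) is~\eqref{eq:BT} with $d=\ell_1\cdots\ell_r\le x^{r/(r+1)}$, since $\varphi(d)\sim d$.

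For~(c), put $z=\lfloor x^{2/(r+2)}\rfloor$. Both $\ell_1\cdots\ell_r$ and $(q-1)/(\ell_1\cdots\ell_r)$ divide $z!$. Hence $q-1\mid(2z)!$, and $2z\le x^\eta$ for large $x$.
\end{proof}

The next estimate is the sieve argument of Erd\H os~\cite{Erd}, carried out in a progression.

\begin{lem}\label{lem:large}
There is an absolute constant $\vartheta\in(0,1/2)$ with the following property. For each fixed $M\ge1$ and all large $x$, at most $\pi(x)/(5\varphi(M))$ primes $q\le x$ with $q\equiv1\pmod M$ are such that $q-1$ has a prime factor exceeding $x^{1-\vartheta}$.
\end{lem}

\begin{proof}
For large $x$ such a prime has the form $q=Ms\ell+1$ with $Ms\le x^\vartheta$. For each $s$, the upper bound sieve~\cite[Theorem~3.12]{HaRi} leaves $O\left(x/(\varphi(Ms)\log^2x)\right)$ choices of $\ell$, with an absolute implied constant. Now use $\varphi(Ms)\ge\varphi(M)\varphi(s)$ and $\sum_{s\le x^\vartheta}1/\varphi(s)\ll1+\vartheta\log x$, and take $\vartheta$ small.
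\end{proof}

Our second recent input is~\cite[Theorem~1.2]{OAI-Artin}.

\begin{lem}\label{lem:zero-free}
Let $F$ be a cyclotomic field containing the twelfth roots of unity. The $L$-function of any Hecke character of $F$ of finite order has no zeros in $\Rea s>1-10^{-6}$.
\end{lem}

From now on $\delta=10^{-7}$, and $\mu_d$ is the group of $d$th roots of unity. The following bound is derived as in~\cite{Hoo,OAI-Artin}. We include the proof because we need uniformity in $u$.

\begin{lem}\label{lem:Kummer}
Let $\Sigma$ be a finite set of primes, let $\ell\ge3$, and let $u\in U_\Sigma$ not be an $\ell$th power. The number of primes $q\le x$ with $q\notin\Sigma$ and $q\equiv1\pmod\ell$, modulo which $u$ is an $\ell$th power, is
\[
\ll\frac{x}{\ell^2}+x^{1-\delta}\Bigl(\log\ell+\sum_{p\in\Sigma}\log p\Bigr),
\]
with an absolute implied constant.
\end{lem}

\begin{proof}
These primes split completely in the Galois field $K=\Q(\mu_\ell,u^{1/\ell})$, of degree $d=\ell(\ell-1)$. This field is unramified outside $\Sigma\cup\{\ell\}$. By~\cite[Proposition~6]{Ser}, its absolute discriminant $D$ satisfies
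\[
\frac{\log D}{d}\le\log d+\log\ell+\sum_{p\in\Sigma}\log p .
\]

The field $K'=K(\mu_{12})$ is abelian over $\Q(\mu_{12},\mu_\ell)$, so $\zeta_{K'}$ has no zeros in $\Rea s>1-10^{-6}$ by Lemma~\ref{lem:zero-free}. The same is true of $\zeta_K$, because $K'/K$ is abelian and hence $\zeta_{K'}/\zeta_K$ is entire. Therefore~\cite[Lemmas~5.4 and~5.6]{LaOd} give
\[
\frac{\zeta_K'}{\zeta_K}(s)+\frac1{s-1}\ll\log D+d\log(|s|+2),
\qquad 1-\delta\le\Rea s\le2.
\]
We integrate $-\zeta_K'(s)\zeta_K(s)^{-1}\Gamma(s)x^s$ along $\Rea s=2$ and move the line to $\Rea s=1-\delta$. This yields
\[
\sum_{\mathfrak a}\Lambda_K(\mathfrak a)e^{-\mathrm N\mathfrak a/x}
=x+O\left(x^{1-\delta}(\log D+d)\right),
\]
where $\Lambda_K$ is the von Mangoldt function of $K$. Each completely split prime $q\le x$ contributes $\gg d$ to the left hand side.
\end{proof}

\section{Reductions of small order}

The following lemma is the main step. It says that an element whose reductions start out trivial must pass through a range in which many of them have small order.

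\begin{lem}\label{lem:main}
Let $0<\eta<1$ and let $T\ge2$ be an integer. There are an even integer $N_0$ and a number $x_1$, depending only on $\eta$, $T$ and $\cP$, with the following property. Let $x_0\ge x_1$ and let $\Sigma$ be a finite set of primes with
\begin{equation}\label{eq:Sigma}
\sum_{p\in\Sigma}\log p\le x_0^{\delta/4}.
\end{equation}
Let $g\in\hU_\Sigma^m$ have infinite order, and suppose that
\begin{equation}\label{eq:trivial}
g_q=1\qquad\text{for all $q\in\cP\setminus\Sigma$ with $q-1\mid\lfloor x_0^\eta\rfloor!$}.
\end{equation}
Then, for some $x\ge x_0$, more than $x^{3/4}$ primes $q\le x$ in $\cP\setminus\Sigma$ satisfy
\begin{equation}\label{eq:order}
T<\ord g_q\le x^\eta .
\end{equation}
If $g$ is an $N_0$th power, these primes can be chosen so that, in addition, no coordinate of $g_q$ has order in $[2,T]$.
\end{lem}

\begin{proof}
Put $\sigma_0=\vartheta\eta/20$, with $\vartheta$ as in Lemma~\ref{lem:large}. Since $2^{-\eta/2}(1+2\sigma_0)<1$, we can fix an integer $r\ge\max\{4/\eta,4/\delta\}$ such that
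\begin{equation}\label{eq:r}
3(r+1)(1-\sigma_0)^r\le\frac15,\qquad
3(r+1)2^{-\eta r/2}(1+2\sigma_0)^r\le\frac15 .
\end{equation}

Let $\cB$ be the set of primes $\ell$ for which $g$ is not an $\ell$th power in $\hU_\Sigma^m$. Then $g$ is a $d$th power for every product $d$ of distinct primes outside $\cB$. Hence, for $q\notin\Sigma$,
\begin{equation}\label{eq:ord-bound}
\ord g_q\le(q-1)\prod_{\ell\mid q-1,\ \ell\notin\cB}\ell^{-1}.
\end{equation}
We measure the size of $\cB$ at scale $x$ by
\[
\sigma(x)=\frac1{\kappa(x)}\sum_{\ell\in\cI(x)\cap\cB}\frac1\ell .
\]
In Steps~1--3 all estimates are uniform in $x\ge x_0$, $\Sigma$ and $g$, and $x_1$ is taken large enough for them to apply.

\medskip
\emph{Step 1: exceptional primes.}
Call $q\le x$ exceptional if $q\notin\cP\setminus\Sigma$, or if some $\ell\in\cI(x)\cap\cB$ divides $q-1$ but not $\ord g_q$. We claim that there are $o(\pi(x))$ exceptional primes. For the first kind this follows from~\eqref{eq:Sigma} and the density of $\cP$.

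For each $\ell\in\cI(x)\cap\cB$, choose a coordinate of $g$ which is not an $\ell$th power. Choose $u\in U_\Sigma$ which agrees with it modulo $\ell$th powers, so that $u$ is not an $\ell$th power either. If $\ell\nmid\ord g_q$, then $u$ is an $\ell$th power modulo $q$. By Lemma~\ref{lem:Kummer} and~\eqref{eq:Sigma}, the number of primes of the second kind is
\[
\ll\sum_{\ell\in\cI(x)}\left(\frac{x}{\ell^2}+x^{1-3\delta/4}\right)
\ll x^{1-1/(r+2)}+x^{1-\delta/2}.
\]
This proves the claim.

\medskip
\emph{Step 2: the initial scale.}
Suppose that $\sigma(x)\ge\sigma_0$. By Lemma~\ref{lem:marked}(b) and~\eqref{eq:r}, the number of marked primes with no mark in $\cB$ is at most
\[
3(r+1)(1-\sigma_0)^r\kappa(x)^r\pi(x)\le\tfrac15\kappa(x)^r\pi(x).
\]
By Lemma~\ref{lem:marked}(a) and Step~1, at least $(4/5+o(1))\kappa^r\pi(x)$ marked primes are not exceptional and have a mark in $\cB$. They satisfy
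\begin{equation}\label{eq:lower}
q\in\cP\setminus\Sigma\qquad\text{and}\qquad\ord g_q>x^{1/(r+2)}>T.
\end{equation}
For $x=x_0$ this is impossible, by Lemma~\ref{lem:marked}(c) and~\eqref{eq:trivial}. Thus $\sigma(x_0)<\sigma_0$.

\medskip
\emph{Step 3: the case where $\sigma$ reaches $\sigma_0$.}
Suppose that $\sigma(x)\ge\sigma_0$ for some $x>x_0$. The function $\sigma$ is a right-continuous step function. At each jump at most one prime enters $\cI(x)$ and at most one leaves, so the jumps are $O_r(x^{-1/(r+2)})$. For the least such $x$ we therefore have $\sigma_0\le\sigma(x)\le2\sigma_0$.

We give a tuple of marks with $b$ entries in $\cB$ the weight $2^{b-\eta r/2}$. By Lemma~\ref{lem:marked}(b) and~\eqref{eq:r}, the number of marked primes with at least $\eta r/2$ marks in $\cB$ is at most
\[
3(r+1)2^{-\eta r/2}(1+2\sigma_0)^r\kappa(x)^r\pi(x)\le\tfrac15\kappa(x)^r\pi(x).
\]
Hence at least $\kappa^r\pi(x)/2$ marked primes satisfy~\eqref{eq:lower} and have more than $(1-\eta/2)r$ marks outside $\cB$. For them, \eqref{eq:ord-bound} and $r\ge4/\eta$ give
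\[
\ord g_q\le x^{1-(1-\eta/2)r/(r+2)}=x^{(2+\eta r/2)/(r+2)}\le x^\eta .
\]
So~\eqref{eq:order} holds for at least $c\pi(x)$ primes in $\cP\setminus\Sigma$, where $c=\kappa^r/(2(r+1)!)$.

Now fix $j\ge1$ with $T2^{-j}\le c/4$ and put $N_0=(T!)^j$. Suppose that $g$ is an $N_0$th power and that a coordinate of $g_q$ has order in $[2,T]$. Then $p^{j+1}\mid q-1$ for some $p\le T$. By the prime number theorem for progressions, this happens for at most $c\pi(x)/2$ primes $q\le x$. As $c\pi(x)/2>x^{3/4}$, both assertions hold in this case.

\medskip
\emph{Step 4: the case where $\sigma(x)<\sigma_0$ for all $x\ge x_0$.}
Here we keep $g$ and $\Sigma$ fixed and let $x\to\infty$. The error terms may now depend on them.

Put $\rho=(r+1)/(r+2)$, so that $\kappa<2(1-\rho)$. For large $z$, the inequality $\sigma(z^{r+1})<\sigma_0$ gives
\[
\sum_{\ell\in\cB,\ z^\rho<\ell\le z}\frac{\log\ell}{\ell}\le2\sigma_0(1-\rho)\log z .
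\]
Summing over $z=x,x^\rho,x^{\rho^2},\ldots$, we obtain
\begin{equation}\label{eq:sparse}
\sum_{\ell\in\cB,\ \ell\le x}\frac{\log\ell}{\ell-1}\le2\sigma_0\log x+O(1).
\end{equation}

We next choose a progression in which the orders are usually larger than $T$. Let $h$ be a coordinate of $g$ of infinite order. Some $p\in\Sigma$ has a nonzero exponent $e\in\widehat\Z$ in $h^{T!}$. Choose $\ell$ for which the $\ell$-adic valuation $a$ of $e$ is finite, and then $i$ with $\ell^{i-a-1}\ge5m$. Choose $u\in U_\Sigma$ which agrees with $h^{T!}$ modulo $\ell^i$th powers. The exponent of $p$ in $u$ then also has $\ell$-adic valuation $a$. Let $M$ be a common multiple of the numbers $\ell^i$ attached to all such coordinates $h$, and put
\[
F=\Q(\mu_M),\qquad\Pi=\pi(x)/\varphi(M).
\]
There are $(1+o(1))\Pi$ primes $q\le x$ in $\cP\setminus\Sigma$ with $q\equiv1\pmod M$. We remove three subsets of them.

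First, suppose that $\ord h_q\le T$. Then $u$ is an $\ell^i$th power modulo $q$, so $q$ splits completely in $F(u^{1/\ell^i})$. Let $\ell^b$ be the degree of this field over $F$. By Kummer theory, $u^{\ell^b}$ is an $\ell^i$th power in $F$. By Schinzel's theorem on abelian binomials~\cite[Theorem~2]{Sch}, $u^{2\ell^b}$ is then an $\ell^i$th power in $\Q$. The exponent of $p$ shows that $b\ge i-a-1$, so $\ell^b\ge5m$. By the Chebotarev density theorem, we lose at most $(1/5+o(1))\Pi$ primes over all the coordinates $h$.

Second, we remove the primes for which $q-1$ has a prime factor exceeding $x^{1-\vartheta}$. By Lemma~\ref{lem:large} there are at most $\Pi/5$ of them.

Third, we remove the remaining primes with $\ord g_q>x^\eta$. By~\eqref{eq:ord-bound}, the sum of $\log\ord g_q$ over the primes left after the first two removals is at most
\[
\sum_{\substack{\ell\in\cB,\ \ell\nmid M\\ \ell\le x^{1-\vartheta}}}\pi(x;M\ell)\log\ell
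+\pi(x)\log M+\sum_{\ell}\sum_{\nu\ge2}\pi(x;\ell^\nu)\log\ell .
\]
The last sum is $O(\pi(x))$, by~\eqref{eq:BT} when $\ell^\nu\le x^{1/2}$ and by the bound $\pi(x;\ell^\nu)\le x/\ell^\nu$ otherwise. By~\eqref{eq:BT} and~\eqref{eq:sparse}, the first sum is at most
\[
\left(4\sigma_0/\vartheta+o(1)\right)\Pi\log x=\left(\eta/5+o(1)\right)\Pi\log x .
\]
So the third subset has at most $(1/5+o(1))\Pi$ elements.

At least $(2/5+o(1))\Pi>x^{3/4}$ primes survive. For each of them $\ord g_q\le x^\eta$, and every coordinate of $g$ of infinite order has a reduction of order greater than $T$. This gives~\eqref{eq:order}. The other coordinates of $g$ are $\pm1$, and they equal $1$ if $g$ is an $N_0$th power, because $N_0$ is even. This gives the last assertion.
\end{proof}

Points of small order lift to characteristic zero by a standard norm argument, compare~\cite{CKSZ}.

\begin{lem}\label{lem:lift}
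Let $A\ge2$ and $Y\ge1$. Suppose that the absolute values of the coefficients of each $f_i$ sum to at most $A$. Then all but at most $Y^{n+2}\log A/\log2$ primes $q$ have the following property. For every common zero $z\in(\F_q^*)^n$ of the $f_i$ with $\ord z\le Y$, there is a torsion point $\xi\in V$ such that $\chi(\xi)$ and $\chi(z)$ have the same order for every character $\chi$ of $\Gm^n$.
\end{lem}

\begin{proof}
Let $t=\ord z$, so that $t\mid q-1$. There is a ring homomorphism $\Z[\mu_t]\to\F_q$ which maps $\mu_t$ isomorphically onto the subgroup of order $t$. Let $\xi\in\mu_t^n$ be the preimage of $z$. It has the required property unless $\xi\notin V$.

For each pair $(t,\xi)$ with $t\le Y$ and $\xi\in\mu_t^n\setminus V$, fix $i$ with $f_i(\xi)\ne0$. If this pair arises from $q$, then $q$ divides the norm of $f_i(\xi)$ from $\Q(\mu_t)$. This norm is a nonzero integer of absolute value at most $A^Y$, so it has at most $Y\log A/\log2$ prime factors. There are at most $Y^{n+1}$ pairs.
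\end{proof}

\section{Proof of Theorem~\ref{thm:isol}}

Suppose that~(i) fails. Then $V$ contains $R\cdot(t^{e_1},\ldots,t^{e_n})$ for all $t\ne0$, where $(e_1,\ldots,e_n)$ is some nonzero integer vector. Taking $t=p^N$ with $p\in\cS$, we see that~(ii) fails for every $N$.

Now assume~(i). We translate by $R^{-1}$ and clear denominators, which involve only primes from $\cS$. So we may suppose that $R=1$.

By the torsion case of Laurent's theorem~\cite{Lau}, the torsion points of $V$ lie in finitely many cosets $\omega G\subseteq V$, where $\omega$ is a torsion point and $G$ is a subtorus. By~(i), each of these cosets either equals $\{1\}$ or does not contain $1$. In the second case some character is trivial on $G$ but not at $\omega$, and so takes a constant value of finite order greater than one on $\omega G$. Hence there are characters $\chi_1,\ldots,\chi_m$ and an integer $T\ge2$ such that, for every torsion point $\xi\in V\setminus\{1\}$,
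\begin{equation}\label{eq:detect}
2\le\ord\chi_j(\xi)\le T\qquad\text{for some $j$}.
\end{equation}
We include the coordinate functions among the $\chi_j$.

Let $\eta=1/(2n+4)$, let $N_0$ and $x_1$ be given by Lemma~\ref{lem:main}, and let $A$ be as in Lemma~\ref{lem:lift}. Choose $x_0\ge x_1$ so large that~\eqref{eq:Sigma} holds for $\Sigma=\cS$ and $\log A/\log2\le x_0^{1/4}$. We claim that~(ii) holds with
\[
N=N_0\lfloor x_0^\eta\rfloor!.
\]

Suppose that $P\ne1$ is a profinite solution and an $N$th power. The squares in $\hU_\cS$ form a torsion-free group, so
\[
g=(\chi_1(P),\ldots,\chi_m(P))
\]
has infinite order. It is an $N_0$th power, it satisfies~\eqref{eq:trivial}, and $\ord g_q=\ord P_q$. By Lemma~\ref{lem:main}, for some $x\ge x_0$ there are more than $x^{3/4}$ primes $q\in\cP\setminus\cS$ such that $T<\ord P_q\le x^\eta$ and no $\chi_j(P_q)$ has order in $[2,T]$.

Lemma~\ref{lem:lift} with $Y=x^\eta$ excludes at most $x^{1/2}x_0^{1/4}\le x^{3/4}$ primes. Hence it applies to $z=P_q$ for one of our primes. We obtain a torsion point $\xi\in V\setminus\{1\}$ for which no $\chi_j(\xi)$ has order in $[2,T]$. This contradicts~\eqref{eq:detect}.
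\qed

\section{Proof of Theorem~\ref{thm:most}}

We put
\[
T=k!,\quad \eta=\min\left\{\frac1{2k+2},\frac{\varepsilon\delta}{10}\right\},\quad
x_0=(\log H)^{5/\delta},\quad L=\lfloor x_0^\eta\rfloor!.
\]
Let $\cQ$ be the set of $q\in\cP\setminus\cS$ with $q-1\mid L$, and let $M$ be the product of these primes. By parts~(a) and~(c) of Lemma~\ref{lem:marked} we have $\#\cQ\gg\pi(x_0)$. So, for large $H$,
\begin{equation}\label{eq:M}
\#\cQ>(\log H)^2\qquad\text{and}\qquad M>k!H^k .
\end{equation}

We regard solutions of~\eqref{eq:lin} as vectors of length $k$ with last coordinate $1$. As in~\cite{BeHa,OPS}, we sort them by the residues of their exponents, which determine them modulo $M$. Let $\gamma\in U_\cS^{k-1}\times\{1\}$ run through representatives of the classes modulo $L$th powers. The number of classes is at most
\begin{equation}\label{eq:classes}
\left(2L^{\#\cS}\right)^{k-1}=\exp\left(O\left((\log H)^{\varepsilon/2}\log\log H\right)\right).
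\end{equation}
Let $W_\gamma\subseteq\Q^k$ be the span of the integer vectors $\va\in[-H,H]^k$ with
\begin{equation}\label{eq:cong}
a_1\gamma_1+\ldots+a_k\gamma_k\equiv0\pmod M.
\end{equation}
If the equation with coefficients $\va\in[-H,H]^k$ has a profinite solution in the class of $\gamma$, then $\va\in W_\gamma$. The determinant of any $k$ vectors satisfying~\eqref{eq:cong} is divisible by $M$. Hence $\dim W_\gamma\le k-1$ by~\eqref{eq:M}.

Suppose that $\dim W_\gamma=k-1$. Form a matrix whose rows are $k-1$ independent integer vectors in $[-H,H]^k$ satisfying~\eqref{eq:cong}, and let $\vb\ne0$ be its vector of signed maximal minors. Then $W_\gamma=\vb^\perp$ and $|b_i|\le(k-1)!H^{k-1}$. Modulo any $q\in\cQ$, either $\vb$ vanishes, or the matrix has rank $k-1$ and its kernel is spanned by $\gamma$. In both cases $\vb$ is a multiple of $\gamma$, so
\begin{equation}\label{eq:b}
b_i\equiv b_k\gamma_i\pmod M,\qquad i=1,\ldots,k.
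\end{equation}
If one $b_i$ were zero, then $M$ would divide all of them, contrary to~\eqref{eq:M}. Thus
\[
R_\gamma=\vb/b_k
\]
has nonzero rational coordinates. It depends only on the hyperplane $W_\gamma$.

We now list the exceptional subspaces. They are:
\begin{itemize}
\item[(E1)] the spaces $W_\gamma$ of dimension at most $k-2$;
\item[(E2)] the intersections of two distinct hyperplanes $W_\gamma$ and $W_{\gamma'}$;
\item[(E3)] for each hyperplane $W_\gamma=\vb^\perp$, the spaces
\[
\Bigl\{\va\in W_\gamma:~\sum_{i\in I}a_ib_i\omega_i=0\Bigr\},
\]
where $I$ is a proper nonempty subset of $\{1,\ldots,k\}$ and all $\omega_i\in\mu_T$.
\end{itemize}
The linear form in~(E3) is nonzero and has smaller support than $\vb$, so it does not vanish identically on $W_\gamma$. Hence all these subspaces have dimension at most $k-2$. By~\eqref{eq:classes}, for large $H$ there are at most $\exp\left((\log H)^\varepsilon\right)$ of them.

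Let $\va\in[-H,H]^k$ lie in none of them, and let $P$ be a profinite solution of~\eqref{eq:lin}, in the class of $\gamma$ say. Then $\va\in W_\gamma$, and $W_\gamma$ is a hyperplane by~(E1). We show that $P=R_\gamma$.

Let $\Sigma$ consist of $\cS$ and the prime factors of $b_1\cdots b_k$. Then $\sum_{p\in\Sigma}\log p=O(\log H)$, while $x_0^{\delta/4}=(\log H)^{5/4}$. So~\eqref{eq:Sigma} holds for large $H$. Dropping the last coordinate, we put
\[
g=P/R_\gamma\in\hU_\Sigma^{k-1}.
\]
By~\eqref{eq:b} we have $g_q=1$ for $q\in\cQ\setminus\Sigma$, which is~\eqref{eq:trivial}. Moreover, for $q\in\cP\setminus\Sigma$ the point $g_q$ is a zero of
\[
f=a_1b_1X_1+\ldots+a_{k-1}b_{k-1}X_{k-1}+a_kb_k .
\]

Every torsion zero $\xi$ of $f$ has order at most $T$. To see this, put $\xi_k=1$ and take a minimal nonempty vanishing subsum of $\sum_ia_ib_i\xi_i$. By Mann's theorem~\cite{Mann}, the ratios of the $\xi_i$ occurring in it have order dividing $\prod_{p\le k}p$, and so lie in $\mu_T$. By~(E3) the subsum is the whole sum, whence $\xi^T=1$.

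Suppose that $g$ has infinite order. By Lemma~\ref{lem:main}, for some $x\ge x_0$ more than $x^{3/4}$ primes $q\in\cP\setminus\Sigma$ satisfy $T<\ord g_q\le x^\eta$. We apply Lemma~\ref{lem:lift} to $f$, with $n=k-1$, $A=k!H^k$ and $Y=x^\eta$. It excludes $O(x^{1/2}\log H)$ primes, which is fewer than $x^{3/4}$ for large $H$. Hence $f$ has a torsion zero of order greater than $T$, a contradiction.

Therefore $g\in\{\pm1\}^{k-1}$. By~\eqref{eq:M} the set $\cQ\setminus\Sigma$ contains an odd prime $q$, and $g_q=1$ forces $g=1$. Thus $P=R_\gamma$ has integer exponents. Since $\va\in\vb^\perp$, it is a global solution. Finally, by~(E2) the vector $\va$ lies on only one of the hyperplanes $W_\gamma$, so $P$ is unique.
\qed

\end{document}
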